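\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Fs}{\mathsf{F}_\sigma}
\newcommand{\Gd}{\mathsf{G}_\delta}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\ZZZ}{\mathbb{Z}}
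\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\pppp}{\mathfrak{p}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[$\sigma$-homogeneity in Solovay's model]{Every countable-dimensional space is $\sigma$-homogeneous in Solovay's model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider only separable metrizable spaces. Medini and Vidny\'anszky showed that under $\AD$ every zero-dimensional space is a countable union of homogeneous subspaces. We show that the perfect set property and the Baire property are enough, and that they yield topological groups as witnesses. In particular:
\begin{itemize}
\item In Solovay's model, every countable-dimensional space has a countable partition into zero-dimensional topological groups,
\item In the same model, $\max\{3,n+2\}$ such groups suffice for a nowhere countable space of dimension $n$, and this number is optimal,
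\item In $\ZFC$, both statements hold for analytic spaces.
\end{itemize}
The second statement has exactly the consistency strength of an inaccessible cardinal. By contrast, if every zero-dimensional space is a countable union of \emph{closed} homogeneous subspaces, then analytic determinacy holds. We also answer two questions of Agostini and Medini.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our base theory is $\ZF+\DC$, and any use of a stronger form of choice will be pointed out. The word \emph{space} stands for separable metrizable space, and a space will be called a \emph{group} if it is homeomorphic to a topological group.

A space is \emph{homogeneous} if its homeomorphisms act transitively on it. A non-empty zero-dimensional space is \emph{strongly homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. Groups and strongly homogeneous spaces are homogeneous (for the latter, see \cite[1.9.1]{van_engelen_thesis}). A space is \emph{$\sigma$-homogeneous} if it is the union of countably many homogeneous subspaces, which are then called \emph{witnesses}. Adjectives such as ``closed'', when applied to witnesses, are relative to the given space.

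The positive results on this notion come from \cite{ostrovsky_sigma}, \cite{medini_vidnyanszky} and \cite{agostini_medini} respectively.

\begin{theorem}[Ostrovsky]\label{theorem_ostrovsky}
A zero-dimensional Borel space has a countable partition into closed homogeneous subspaces.
\end{theorem}

\begin{theorem}[Medini, Vidny\'anszky]\label{theorem_ad}
Under $\AD$, the same holds for all zero-dimensional spaces.
\end{theorem}

\begin{theorem}[Agostini, Medini]\label{theorem_am}
Finite-dimensional analytic spaces are $\sigma$-homogeneous. The witnesses can be taken to be analytic, or else pairwise disjoint and $\bD^1_2$.
\end{theorem}

In the other direction, \cite{medini_vidnyanszky} contains a zero-dimensional counterexample in $\ZFC$, and a coanalytic one under $\VL$. Theorems \ref{theorem_ad} and \ref{theorem_am} both rest on Wadge theory. For analytic spaces, determinacy can be avoided thanks to the existence of a complete analytic set. For arbitrary spaces, the hypothesis $\AD$ has the consistency strength of infinitely many Woodin cardinals (see \cite[Section 32]{kanamori}).

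Our main result shows that $\sigma$-homogeneity follows from the two classical regularity properties alone, applied only to the space at hand. No Wadge theory is involved. The terminology is explained in Section \ref{section_preliminaries}.

\begin{theorem}\label{theorem_main}
Let $X$ be a countable-dimensional space. Assume that the open subspaces of $X$ have the perfect set property, and that the closed subspaces of $X$ have the Baire property. Then $X$ has a countable partition into strongly homogeneous zero-dimensional groups. If $X$ is nowhere countable and $\dim X\leq n<\omega$, then at most $\max\{3,n+2\}$ pieces are needed.
\end{theorem}

The hypotheses hold for every countable-dimensional analytic space, and for every countable-dimensional space in Solovay's model \cite{solovay}. Already in the analytic case, the conclusion adds the group structure and the finite bound to Theorem \ref{theorem_am}. (For $n=0$, the bound four was obtained in \cite[Section 3]{agostini_medini}.) The proof also shows that Martin's Axiom with $\cccc>\omega_1$ rules out the coanalytic counterexample mentioned above, so that no large cardinals are needed at that level (see Theorem \ref{theorem_coanalytic}).

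The only feature of Theorem \ref{theorem_ad} that we lose is that the witnesses are closed. This is the part that does require determinacy.

\begin{theorem}\label{theorem_closed}
Assume that every zero-dimensional space is $\sigma$-homogeneous with $\Fs$ witnesses. Then $a^\#$ exists for every real $a$, hence all analytic games are determined.
\end{theorem}

Furthermore, the inaccessible cardinal used by Solovay cannot be removed from the finite version of our result.

\begin{theorem}\label{theorem_equiconsistent}
The following theories are equiconsistent:
\begin{itemize}
\item $\ZFC$ $+$ there is an inaccessible cardinal,
\item $\ZF+\DC$ $+$ every nowhere countable zero-dimensional space is the union of three homogeneous subspaces.
\end{itemize}
\end{theorem}

These three theorems are proved in Sections \ref{section_main}, \ref{section_optimality} and \ref{section_finite}. Along the way, we give affirmative answers to Questions 8.2 and 8.4 of \cite{agostini_medini} (see Corollary \ref{corollary_gdelta} and Theorem \ref{theorem_not_strongly}).

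The idea of planting copies of a suitable set inside a dense family of Cantor sets is taken from \cite[Lemma 3.3]{agostini_medini}. There, the planted set is complete for a pointclass. Here, we plant a sequence of sets built from the space itself, and recognize the outcome by a back-and-forth argument.

\section{Preliminaries, terminology and notation}\label{section_preliminaries}

We follow \cite{jech} for set theory and \cite{kechris} for descriptive set theory. Homeomorphism is denoted by $\approx$, and topological sum by $\oplus$. For $s\in 2^{<\omega}$, set $[s]=\{x\in 2^\omega:s\subseteq x\}$. We give $2^\omega$ its usual ultrametric and coordinatewise addition modulo $2$. A group is \emph{Boolean} if $x+x=0$ for all $x$.

A \emph{Cantor set} is a copy of $2^\omega$. A non-empty space is \emph{Cantor-crowded} if each of its non-empty open subsets contains a Cantor set, and \emph{nowhere countable} if each of them is uncountable. In the first case, the Cantor sets can be taken nowhere dense by shrinking them. A space is \emph{meager} if it is a countable union of nowhere dense subsets of itself. We will often use the fact that a subset of a dense subspace $D$ of $X$ is nowhere dense in $D$ iff it is nowhere dense in $X$.

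A space has the \emph{perfect set property} if it is countable or contains a Cantor set. A space $X$ has the \emph{Baire property} if it is the union of a (possibly empty) Polish subspace and a meager subset of $X$. By \cite[Proposition 8.23]{kechris}, this holds whenever $X$ has the usual Baire property as a subset of its completion.

We will use Lavrentiev's Theorem \cite[Theorem 3.9]{kechris}: a homeomorphism between subsets of Polish spaces extends to a homeomorphism between $\Gd$ subsets. From dimension theory, we need the following facts (see \cite[Chapter 1]{engelking}), where the empty space counts as zero-dimensional:
\begin{itemize}
\item A countable union of closed zero-dimensional subspaces is zero-dimensional,
\item $\dim X\leq n$ iff $X$ is the union of $n+1$ zero-dimensional subspaces,
\item Every zero-dimensional subspace is contained in a zero-dimensional $\Gd$ subspace.
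\end{itemize}
A space is \emph{countable-dimensional} if it is the union of countably many zero-dimensional subspaces.

The section ends with two elementary observations.

\begin{lemma}\label{lemma_cover}
Let $U$ be a non-empty open subset of a homogeneous space $H$. Then $H$ is covered by countably many open sets homeomorphic to $U$.
\end{lemma}
\begin{proof}
The images of $U$ under the homeomorphisms of $H$ form an open cover, and $H$ is Lindel\"of.
\end{proof}

\begin{lemma}\label{lemma_gdelta}
Every countable-dimensional space has a countable partition into zero-dimensional $\Gd$ subspaces.
\end{lemma}
\begin{proof}
Cover the space by zero-dimensional $\Gd$ sets $Z_k$ for $k\in\omega$. The complement of $\bigcup_{j<k}Z_j$ is the union of closed sets $\varnothing=F_{k,0}\subseteq F_{k,1}\subseteq\cdots$. The sets $Z_k\cap(F_{k,m+1}\setminus F_{k,m})$ are as required.
\end{proof}

Applying Theorems \ref{theorem_ostrovsky} and \ref{theorem_ad} to each piece answers \cite[Question 8.2]{agostini_medini}.

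\begin{corollary}\label{corollary_gdelta}
Countable-dimensional Borel spaces are $\sigma$-homogeneous with pairwise disjoint $\Gd$ witnesses. Under $\AD$, so are all countable-dimensional spaces.
\end{corollary}

\section{Saturated spaces}\label{section_saturated}

Let $\CC$ be a class of spaces that is closed under homeomorphisms and closed subspaces. We will say that a non-empty zero-dimensional space $X$ is \emph{$\CC$-saturated} if the following conditions hold:
\begin{itemize}
\item $X$ is the union of countably many closed nowhere dense subsets that belong to $\CC$,
\item For every $C\in\CC$, each non-empty open subset of $X$ contains a copy of $C$ that is closed and nowhere dense in $X$.
\end{itemize}
Such a space has no isolated points, and its non-empty clopen subspaces are again $\CC$-saturated.

The next two lemmas are not new. The first is the method of Knaster and Reichbach \cite{knaster_reichbach}, and uniqueness results like the second are due to Ostrovsky \cite{ostrovsky_keldysh}, van Engelen \cite{van_engelen} and Medvedev \cite{medvedev}. We include the proofs, since it matters that they use neither definability nor more choice than $\DC$.

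\begin{lemma}\label{lemma_kr}
Let $U,V\subseteq 2^\omega$. Let $A$ and $B$ be non-empty closed nowhere dense subsets of $U$ and $V$ respectively, and let $h:A\longrightarrow B$ be a homeomorphism. Then there are partitions $\{U_i:i\in\omega\}$ of $U\setminus A$ and $\{V_i:i\in\omega\}$ of $V\setminus B$, into non-empty clopen subsets of $U$ and $V$, with the following property. If a bijection $g:U\longrightarrow V$ extends $h$ and satisfies $g[U_i]=V_i$ for each $i$, then $g$ is continuous at the points of $A$ and $g^{-1}$ is continuous at the points of $B$.
\end{lemma}
\begin{proof}
Let $\UU$ consist of the non-empty sets $U\cap[s]$, where $s$ is minimal such that $[s]\cap A=\varnothing$. This is a partition of $U\setminus A$. To each such set assign an \emph{anchor}, that is, a point of $A$ extending the immediate predecessor of $s$. For each $\varepsilon>0$, all but finitely many members of $\UU$ lie within $\varepsilon$ of their anchors. Since $A$ is nowhere dense, every neighborhood of a point of $A$ contains infinitely many members of $\UU$. Define $\VV$ and its anchors in the same way.

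We enumerate $\UU$ and $\VV$ without repetitions, and choose points $a_i\in A$. If $i$ is even, let $U_i$ be the first unused member of $\UU$, let $a_i$ be its anchor, and let $V_i$ be an unused member of $\VV$ that lies within $2^{-i}$ of $h(a_i)$. If $i$ is odd, proceed symmetrically, so that $h(a_i)$ is the anchor of $V_i$. Then
$$
\diam(U_i\cup\{a_i\})\to 0\quad\text{and}\quad\diam(V_i\cup\{h(a_i)\})\to 0.
$$

Let $g$ be as in the statement, and suppose that points $x_k\in U_{i_k}$ converge to $a\in A$. Then $i_k\to\infty$, so $a_{i_k}\to a$. Hence $h(a_{i_k})\to h(a)$, and $g(x_k)\to h(a)$. As $h$ is continuous, it follows that $g$ is continuous at $a$. The argument for $g^{-1}$ is the same.
\end{proof}

\begin{lemma}\label{lemma_unique}
Any two $\CC$-saturated spaces are homeomorphic. In particular, $\CC$-saturated spaces are strongly homogeneous.
\end{lemma}
\begin{proof}
Let $X,Y\subseteq 2^\omega$ be $\CC$-saturated, and write $X=\bigcup_{n\in\omega}F_n$ and $Y=\bigcup_{n\in\omega}E_n$ as in the definition. We define non-empty clopen sets $U_s\subseteq X$ and $V_s\subseteq Y$ for $s\in\omega^{<\omega}$, starting from $U_\varnothing=X$ and $V_\varnothing=Y$.

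Suppose that $s$ has length $n$ and that $U_s$ and $V_s$ are given. Let $A_s\subseteq U_s$ be the union of three disjoint closed nowhere dense sets: the set $F_n\cap U_s$, a copy of $E_n\cap V_s$, and a singleton. Define $B_s\subseteq V_s$ symmetrically, and fix a homeomorphism $h_s:A_s\longrightarrow B_s$. Let $U_{s^\frown i}$ and $V_{s^\frown i}$ for $i\in\omega$ be given by Lemma \ref{lemma_kr}.

Each point of $F_n$ belongs to $A_s$ for some $s$ of length at most $n$. So the $A_s$ partition $X$, and likewise the $B_s$ partition $Y$. Therefore $g=\bigcup_sh_s$ is a bijection from $X$ to $Y$. Since $U_s=\bigcup_{t\supseteq s}A_t$ and $V_s=\bigcup_{t\supseteq s}B_t$, we have $g[U_s]=V_s$ for every $s$. By Lemma \ref{lemma_kr}, $g$ is continuous at the points of each $A_s$, and $g^{-1}$ is continuous at the points of each $B_s$.
\end{proof}

The following lemma is our substitute for complete sets. It will be important that the complements of the sets $A_k$ belong to $\CC$ as well.

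\begin{lemma}\label{lemma_group}
Let $Z$ be a zero-dimensional space. Then there are non-empty sets $A_k\subseteq 2^\omega$ for $k\in\omega$ such that the class $\CC$ of all spaces homeomorphic to a closed subspace of some $A_k$ satisfies the following conditions:
\begin{itemize}
\item $Z\in\CC$,
\item $2^\omega\setminus A_k\in\CC$ for each $k$,
\item Some Boolean topological group is $\CC$-saturated.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a Cantor set $K\subseteq 2^\omega$ that is linearly independent over the two-element field. For example, identify $\omega$ with $2^{<\omega}$ and take the characteristic functions of the branches. If $A\subseteq K$, then the subgroup generated by $A$ meets $K$ exactly in $A$. Hence every zero-dimensional space embeds as a closed subspace in a non-trivial zero-dimensional Boolean group.

We choose such groups $G_k$ recursively. Let $G_0$ contain a closed copy of $Z$. Given $G_0,\ldots,G_k$, let $A_k\subseteq 2^\omega$ be a copy of $G_0\times\cdots\times G_k$, and let $G_{k+1}$ contain a closed copy of $A_k\oplus(2^\omega\setminus A_k)$. The first two conditions are clear. Notice also that each member of $\CC$ embeds as a closed subspace in $G_j$ for all large enough $j$.

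Let $G$ be the subgroup of $\prod_{k\in\omega}G_k$ consisting of the points with finitely many non-zero coordinates. The sets $\{g\in G:g(j)=0\text{ for all }j>k\}$ cover $G$. They are closed, nowhere dense, and homeomorphic to $A_k$. If $U$ is open in $G$ and $g\in U$, then for all large enough $j$ the set $\{g'\in G:g'(k)=g(k)\text{ for all }k\neq j\}$ is contained in $U$. This set is a closed nowhere dense copy of $G_j$. Therefore $G$ is $\CC$-saturated.
\end{proof}

\section{Regularity properties imply $\sigma$-homogeneity}\label{section_main}

The heart of the matter is the meager case, where nothing is assumed beyond the presence of Cantor sets.

\begin{theorem}\label{theorem_meager}
Let $2\leq\kappa\leq\omega$, and let $X$ be a meager Cantor-crowded space that is the union of $\kappa$ zero-dimensional subspaces. Then there is a strongly homogeneous zero-dimensional Boolean group $G$ such that $X$ can be partitioned into $\kappa$ dense copies of $G$.
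\end{theorem}
\begin{proof}
Write $X=\bigcup_{i<\kappa}Z_i$, where the $Z_i$ are zero-dimensional and pairwise disjoint. Apply Lemma \ref{lemma_group} to $\bigoplus_{i<\kappa}Z_i$ to obtain the sets $A_k$, the class $\CC$, and a $\CC$-saturated group $G$. By Lemma \ref{lemma_unique}, it suffices to partition $X$ into $\kappa$ dense $\CC$-saturated subspaces.

Write $X=\bigcup_{m\in\omega}F_m$, where each $F_m$ is closed and nowhere dense. Let $(U_m,i_m,k_m)$ for $m\in\omega$ list all triples $(U,i,k)$, where $U$ is a non-empty member of a fixed countable base, $i<\kappa$ and $k\in\omega$. Recursively choose nowhere dense Cantor sets
$$
K_m\subseteq U_m\setminus\left(\bigcup_{j\leq m}F_j\cup\bigcup_{j<m}K_j\right),
$$
together with homeomorphisms $h_m:2^\omega\longrightarrow K_m$. Set $R=X\setminus\bigcup_{m\in\omega}K_m$. Since
$$
R\cap F_m=F_m\setminus\bigcup_{j<m}K_j
$$
is open in $F_m$, we can write $R=\bigcup_{\ell\in\omega}R_\ell$, where each $R_\ell$ is closed and nowhere dense in $X$.

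Define a partition $\{X_i:i<\kappa\}$ of $X$ as follows:
\begin{itemize}
\item The set $R\cap Z_i$ goes into $X_i$,
\item The set $h_m[A_{k_m}]$ goes into $X_{i_m}$,
\item The set $h_m[2^\omega\setminus A_{k_m}]$ goes into $X_j$, where $j$ is the least index other than $i_m$.
\end{itemize}

Fix $i<\kappa$. By the choice of the triples, $X_i$ is dense in $X$. So the sets $X_i\cap R_\ell$ and $X_i\cap K_m$ are closed and nowhere dense in $X_i$, and they cover it. They all belong to $\CC$. Indeed, $X_i\cap R_\ell=Z_i\cap R_\ell$ is closed in $Z_i$, while $X_i\cap K_m$ is empty, a copy of $A_{k_m}$, or a copy of $2^\omega\setminus A_{k_m}$. In particular $X_i$ is zero-dimensional, being a countable union of closed zero-dimensional subspaces.

Finally, given a non-empty basic open set $U$ and $k\in\omega$, pick $m$ such that $(U_m,i_m,k_m)=(U,i,k)$. Then $X_i\cap K_m\subseteq U$ is a copy of $A_k$ that is closed and nowhere dense in $X_i$. Since each member of $\CC$ embeds as a closed subspace in some $A_k$, this shows that $X_i$ is $\CC$-saturated.
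\end{proof}

The Baire property allows us to reduce to the meager case by removing a single group.

\begin{lemma}\label{lemma_baire}
Let $X$ be a Cantor-crowded space with the Baire property. Then there is $P\subseteq X$, either empty or homeomorphic to $\ZZZ^\omega$, such that $X\setminus P$ is a meager Cantor-crowded space.
\end{lemma}
\begin{proof}
Fix a countable base for $X$ consisting of non-empty sets. There is a meager $\Fs$ subset $M$ of $X$ that contains the complement of a Polish subspace, the boundary of each basic set, and a Cantor set inside each basic set. Then $P_0=X\setminus M$ is Polish and zero-dimensional. Let $W$ be the interior of the closure of $P_0$, and set $P=P_0\cap W$.

Since $P_0\setminus W$ is nowhere dense, $X\setminus P$ is a meager subset of $X$. It contains $M$, so it is a dense, meager, Cantor-crowded subspace. Both $P$ and $W\setminus P$ are dense in $W$, hence the compact subsets of $P$ have empty interior in $P$. So, if $P$ is non-empty, then $P\approx\ZZZ^\omega$ by \cite[Theorem 7.7]{kechris}.
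\end{proof}

Given a space $X$, let $\mathsf{T}(X)$ be the union of all open subsets of $X$ that contain no Cantor set. Every non-empty open subset of a Cantor set contains a Cantor set, so $\mathsf{T}(X)$ is disjoint from all Cantor sets in $X$. It follows that the closed subspace $X\setminus\mathsf{T}(X)$ is either empty or Cantor-crowded.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By the perfect set property, $\mathsf{T}(X)$ is countable, and we partition it into singletons. If $X\setminus\mathsf{T}(X)$ is non-empty, apply Lemma \ref{lemma_baire} to it, and then apply Theorem \ref{theorem_meager} with $\kappa=\omega$ to what remains. This proves the first assertion.

If $X$ is nowhere countable and $\dim X\leq n$, then $\mathsf{T}(X)=\varnothing$ and we can take $\kappa=\max\{2,n+1\}$. This gives at most $\kappa+1$ pieces.
\end{proof}

\begin{corollary}\label{corollary_solovay}
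Assume that all subsets of Polish spaces have the perfect set property and the Baire property, as is the case in Solovay's model and under $\AD$. Then a space is countable-dimensional iff it has a countable partition into strongly homogeneous zero-dimensional groups.
\end{corollary}

The construction preserves the classes $\bD^1_n$. To see this, assume that $X$ is a $\bD^1_n$ space, and choose the $Z_i$ to be Borel in $X$. In Lemma \ref{lemma_group}, addition is continuous and injective on the strictly increasing $k$-tuples from $K$. So a $\bD^1_n$ subset of $K$ generates a $\bD^1_n$ subgroup, and it follows that $G$ is $\bD^1_n$. Thus the groups in Theorem \ref{theorem_main} are Borel if $X$ is Borel, and $\bD^1_2$ if $X$ is analytic, as in Theorem \ref{theorem_am}.

Next, we show that it is enough for $\mathsf{T}(X)$ to be smaller than the pseudointersection number $\pppp$. A subset of $2^\omega$ is \emph{$\lambda$-dense} if it meets every non-empty open set in exactly $\lambda$ points. By the theorem of Baldwin and Beaudoin \cite{baldwin_beaudoin}, combined with Bell's characterization of $\pppp$ from \cite{bell}, any two $\lambda$-dense subsets of $2^\omega$ are homeomorphic when $\omega\leq\lambda<\pppp$. The hypothesis of the following theorem holds if $\pppp>\omega_1$, and also if $\omega_1^{\LL[a]}<\omega_1$ for every real $a$.

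\begin{theorem}\label{theorem_coanalytic}
In $\ZFC$, assume that $\omega_1^{\LL[a]}<\pppp$ for every real $a$. Then every countable-dimensional $\bS^1_2$ space has a countable partition into strongly homogeneous zero-dimensional groups.
\end{theorem}
\begin{proof}
Let $X$ be such a space. A union of fewer than $\pppp$ meager sets is meager, so the Cohen reals over each $\LL[a]$ form a comeager set. Hence all $\bS^1_2$ sets have the Baire property (see \cite[Section 9.3]{bartoszynski_judah}), and $X\setminus\mathsf{T}(X)$ can be handled as above.

By the Mansfield--Solovay Theorem \cite[Theorem 25.23]{jech}, a $\bS^1_2$ set of reals with no perfect subset is contained in some $\LL[a]$. So $|\mathsf{T}(X)|<\pppp$, and it remains to partition a given $Z\subseteq 2^\omega$ of size less than $\pppp$. Remove from $Z$ a non-empty relatively open set of least possible size, and repeat transfinitely. Since $Z$ has a countable base, it is exhausted in countably many steps. Countable pieces can be split into singletons. Each remaining piece is $\lambda$-dense in its closure, which is a Cantor set, for some uncountable $\lambda<\pppp$. The same is true of its non-empty clopen subspaces. So it is strongly homogeneous, and homeomorphic to the subgroup of $2^\omega$ generated by a $\lambda$-dense set.
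\end{proof}

\section{Optimality}\label{section_optimality}

This section is devoted to Theorem \ref{theorem_closed}. One consequence is that the witnesses in Corollary \ref{corollary_solovay} cannot be taken closed, or even $\Fs$, for zero-dimensional spaces in Solovay's model over $\LL$, because $0^\#$ does not exist there. The use of admissible ordinals to obtain sharps goes back to Harrington \cite{harrington}.

Let $\WO\subseteq 2^\omega$ be the set of codes for well-orderings of subsets of $\omega$. Write $|x|$ for the order type of $x\in\WO$, and set $\WO_\beta=\{x\in\WO:|x|=\beta\}$. Given a real $s$, we will say that a non-zero countable ordinal $\gamma$ is \emph{$s$-closed} if
$$
R[\WO_\beta]\subseteq\WO\quad\text{implies}\quad R[\WO_\beta]\subseteq\bigcup_{\alpha<\gamma}\WO_\alpha
$$
for every $\beta<\gamma$ and every $\Sigma^1_1(s)$ relation $R\subseteq 2^\omega\times 2^\omega$. If $t$ computes $s$, then $t$-closed ordinals are $s$-closed. By considering $R=2^\omega\times N$, one sees that an $s$-closed ordinal exceeds $|x|$ for all $x$ in a $\Sigma^1_1(s)$ set $N\subseteq\WO$. As usual, $\ZFC^-$ denotes $\ZFC$ without the Power Set Axiom, formulated with Collection.

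\begin{lemma}\label{lemma_admissible}
If $\gamma<\omega_1$ and $\LL_\gamma[s]\models\ZFC^-$, then $\gamma$ is $s$-closed.
\end{lemma}
\begin{proof}
Let $\beta$ and $R$ be as in the definition, with $R[\WO_\beta]\subseteq\WO$. Since $\LL_\gamma[s]$ is countable, it has a set-generic extension containing some $w\in\WO_\beta$. This extension is admissible, so $\omega_1^{(s,w)}\leq\gamma$. The set $R[\WO_\beta]$ is $\Sigma^1_1(s,w)$. By the effective Boundedness Theorem (see \cite[Section 4A]{moschovakis}), its members have order type less than $\omega_1^{(s,w)}$.
\end{proof}

\begin{lemma}\label{lemma_intervals}
Assume that $a^\#$ does not exist for some real $a$. Then there is a partition $\II$ of $\omega_1$ into countable intervals such that, for every real $s$, some member of $\II$ contains two $s$-closed ordinals.
\end{lemma}
\begin{proof}
First assume that the cardinals of $\LL[a]$ are unbounded in $\omega_1$. Put two countable ordinals in the same interval iff they have the same cardinality in $\LL[a]$. Let $s$ be given. We may assume that $s$ computes $a$. Work in $\LL[s]$, where $a^\#$ does not exist, and set $\nu=\aleph_\omega$. By Jensen's Covering Theorem relativized to $a$ (see \cite[Chapter 18]{jech}), $\nu^+$ is also the successor of $\nu$ in $\LL[a]$. Choose $\nu<\gamma<\gamma'<\nu^+$ such that $\LL_\gamma[s]$ and $\LL_{\gamma'}[s]$ are elementary in $\LL_{\nu^+}[s]$. Both are models of $\ZFC^-$, and $\LL_{\nu^+}[a]$ contains a bijection between $\gamma$ and $\gamma'$.

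Now collapse a countable elementary submodel of $\LL_{\nu^+}[s]$ containing $\gamma$ and $\gamma'$. By condensation, the images of $\gamma$ and $\gamma'$ are countable ordinals with the same cardinality in $\LL[a]$. They are $s$-closed by Lemma \ref{lemma_admissible}.

In the remaining case, $\LL[a]$ has a largest cardinal below $\omega_1$. If $b$ codes both $a$ and this ordinal, then $\omega_1^{\LL[b]}=\omega_1$. For $\alpha<\omega_1$, let $c(\alpha)<\omega_1$ be the least $\beta$ such that $\LL_\beta[b]$ contains an injection of $\alpha$ into $\omega$. Let $\II$ consist of the intervals $[\delta,\delta')$ between consecutive closure points of $c$, starting from $0$. Let $s$ compute $b$. Working in $\LL[s]$, collapse a countable elementary submodel of $\LL_{\omega_3}[s]$, and let $\gamma$ and $\gamma'$ be the images of $\omega_1$ and $\omega_2$. They are $s$-closed by Lemma \ref{lemma_admissible}. Since $\gamma$ is uncountable in $\LL_{\gamma'}[s]\supseteq\LL_{\gamma'}[b]$, we have $c(\gamma)>\gamma'$. So $\gamma$ and $\gamma'$ lie in the same member of $\II$.
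\end{proof}

\begin{lemma}\label{lemma_split}
Assume that $a^\#$ does not exist for some real $a$. Then there are pairwise disjoint sets $S_n\subseteq\omega_1$ for $n\in\omega$ such that, for every $n$ and every real $s$, there are $s$-closed ordinals $\gamma<\gamma'$ with $[\gamma,\gamma']\subseteq S_n$.
\end{lemma}
\begin{proof}
Let $\II$ be given by Lemma \ref{lemma_intervals}, and notice that $|\II|=\omega_1$. For a real $s$, let $\II_s$ be the set of members of $\II$ that contain two $s$-closed ordinals. These sets are non-empty, and $\II_t\subseteq\II_s$ whenever $t$ computes $s$. So they generate a proper countably complete filter on $\II$. This filter contains the complement of every singleton, since $I\notin\II_s$ if $s\in\WO$ codes an ordinal above $I$.

Call a subset of $\II$ \emph{positive} if it meets every $\II_s$. Suppose that some positive set cannot be split into two positive sets. Then the filter restricts to an ultrafilter on it, so $\omega_1$ carries a non-principal countably complete ultrafilter $\UU$. It follows that the true $\omega_1$ is measurable in $\LL[\UU,a]$. Hence $a^\#$ exists, a contradiction.

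By splitting repeatedly, we obtain pairwise disjoint positive sets $\JJ_n$ for $n\in\omega$. Set $S_n=\bigcup\JJ_n$.
\end{proof}

The space constructed below is rigid. Under $\VL$, analytic and coanalytic rigid spaces were obtained in \cite{van_engelen_miller_steel}.

\begin{theorem}\label{theorem_rigid}
Assume that $a^\#$ does not exist for some real $a$. Then there is a comeager $X\subseteq 2^\omega$ such that no two disjoint non-empty open subspaces of $X$ are homeomorphic.
\end{theorem}
\begin{proof}
Let $S_n$ be given by Lemma \ref{lemma_split}, and set $A_n=\{x\in\WO:|x|\in S_n\}$. Fix pairwise disjoint nowhere dense Cantor sets $K_n\subseteq 2^\omega$ such that every non-empty open set contains one of them, and homeomorphisms $h_n:2^\omega\longrightarrow K_n$. Define
$$
X=2^\omega\setminus\bigcup_{n\in\omega}h_n[A_n].
$$

Suppose that the conclusion fails. Since $X$ is dense, there are disjoint non-empty open sets $U,V\subseteq 2^\omega$ and a homeomorphism from $X\cap U$ onto $X\cap V$. Extend it to a homeomorphism $f:P\longrightarrow Q$, where $P\subseteq U$ and $Q\subseteq V$ are $\Gd$. Notice that $z\in X$ iff $f(z)\in X$ for all $z\in P$. Fix $n$ such that $K_n\subseteq U$, and set
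$$
N=\{x:h_n(x)\notin P\},\qquad R_m=\{(x,y):h_n(x)\in P\text{ and }f(h_n(x))=h_m(y)\}
$$
for $m\in\omega$. These sets are Borel, $N\subseteq A_n$, and $R_n=\varnothing$. Furthermore,
\begin{equation}\label{equation_reduction}
x\in A_n\text{ iff }y\in A_m,\quad\text{whenever }(x,y)\in R_m.
\end{equation}
Choose $s$ such that $N$ and all the $R_m$ are $\Sigma^1_1(s)$. Then choose $s$-closed ordinals $\gamma<\gamma'$ with $[\gamma,\gamma']\subseteq S_n$, and pick $x\in\WO_\gamma$.

Since $\gamma$ is $s$-closed, $x\notin N$. As $x\in A_n$, the point $f(h_n(x))$ is outside $X$. So $(x,y)\in R_m$ for some $m\neq n$ and $y\in A_m$. By \eqref{equation_reduction}, $R_m[\WO_\gamma]\subseteq\WO$. Since $\gamma'$ is $s$-closed, this gives $|y|<\gamma'$. But $|y|\notin S_n$, so in fact $|y|<\gamma$. Using \eqref{equation_reduction} again, $R_m^{-1}[\WO_{|y|}]\subseteq\WO$. Since $\gamma$ is $s$-closed, this gives $|x|<\gamma$, a contradiction.
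\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_closed}]
Suppose that some real has no sharp, and let $X$ be given by Theorem \ref{theorem_rigid}. Then $X$ is a Baire space without isolated points. If it has $\Fs$ witnesses, then some witness $H$ contains a non-empty open subset $U$ of $X$. Pick distinct $p,q\in U$ and a homeomorphism $g$ of $H$ with $g(p)=q$. If $W\subseteq U$ is a small enough open neighborhood of $p$, then $W$ and $g[W]$ are disjoint open subsets of $U$. This contradicts the choice of $X$. So all reals have sharps, and analytic determinacy follows by Martin's theorem (see \cite[Section 31]{kanamori}).
\end{proof}

\section{Counterexamples from a well-ordering}\label{section_counterexamples}

In this section we assume that $2^\omega$ can be well-ordered, so that all the results hold in $\ZFC$. We will answer \cite[Question 8.4]{agostini_medini}, and show that neither the Cantor sets nor the Baire property can be dispensed with in Section \ref{section_main}. The method is Sierpi\'nski's technique of killing homeomorphisms (see \cite{van_mill_sierpinski}), which is also used for the counterexample in \cite{medini_vidnyanszky}. The use of a measure to prevent strong homogeneity is due to van Douwen \cite{van_douwen}.

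Call a set \emph{small} if its size is less than $\cccc$. Since $\cccc$ has uncountable cofinality, the small subsets of $2^\omega$ form a $\sigma$-ideal. Let $D$ be the subgroup of $2^\omega$ consisting of the eventually zero sequences, and let $\mu$ be the Haar measure on $2^\omega$. Fix a meager $\Fs$ set $M\subseteq 2^\omega$ such that $\mu(M)=1$ and $M+D=M$. Notice that every non-empty open subset of $2^\omega$ contains a Cantor subset of $M$.

\begin{lemma}\label{lemma_sierpinski}
There is $T\subseteq 2^\omega$ satisfying the following conditions:
\begin{enumerate}
\item $T$ meets every Cantor set in $\cccc$ points, and every coset of $D$ in at most one point,
\item If $f$ is a homeomorphism between subspaces of $T+D$, then the set $\{x:f(x)\notin x+D\}$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
List the homeomorphisms between $\Gd$ subsets of $2^\omega$ as $f_\alpha$ for $\alpha<\cccc$. List the Cantor sets in $2^\omega$ as $K_\alpha$ for $\alpha<\cccc$, each appearing $\cccc$ times. Given $x_\beta$ for $\beta<\alpha$, set $X_\alpha=\{x_\beta:\beta<\alpha\}+D$, and choose $x_\alpha\in K_\alpha$ such that $x_\alpha+D$ misses the small set
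$$
X_\alpha\cup\bigcup_{\beta<\alpha}\left(f_\beta[X_\alpha]\cup f_\beta^{-1}[X_\alpha]\right).
$$
Then $T=\{x_\alpha:\alpha<\cccc\}$ satisfies (1). A homeomorphism $f$ as in (2) extends to some $f_\beta$. If $x\in x_\alpha+D$ and $f(x)\in x_{\alpha'}+D$ with $\alpha\neq\alpha'$, then $\max\{\alpha,\alpha'\}\leq\beta$ by construction. So the set in (2) is contained in $X_{\beta+1}$.
\end{proof}

Fix such a set $T$ for the rest of the section.

\begin{theorem}\label{theorem_not_strongly}
The space $X=(T+D)\cap M$ is zero-dimensional, meager and homogeneous, but it is not $\sigma$-homogeneous with strongly homogeneous witnesses.
\end{theorem}
\begin{proof}
The space $X$ is meager because it is dense in $M$. Given $x,y\in X$, define $g:2^\omega\longrightarrow 2^\omega$ as follows. Set $g(x)=y$. If $z$ first differs from $x$ at $n$, set $g(z)=z+d_n$, where $d_n\in D$ agrees with $x+y$ on $\{0,\ldots,n\}$ and vanishes elsewhere. Then $g$ is an isometry of $2^\omega$ onto itself, and $g[X]=X$ because $X+D=X$. So $X$ is homogeneous.

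For $S\subseteq 2^\omega$, define
$$
\nu(S)=\inf\{\mu^*(S\setminus N):N\text{ is small}\}.
$$
For any countably many sets $S$, a single $N$ attains all of these infima. So $\nu$ is a translation-invariant outer measure for which Borel sets are measurable. Every Borel set of positive measure contains a Cantor subset of $M$, hence $\cccc$ points of $X$. Therefore $\nu(X)=1$.

Let $f:S\longrightarrow S'$ be a homeomorphism between subspaces of $X$. The sets $S_d=\{x\in S:f(x)=x+d\}$ for $d\in D$ are pairwise disjoint and closed in $S$, and they cover $S$ up to a small set. Hence
$$
\nu(S')\leq\sum_{d\in D}\nu(S_d+d)=\sum_{d\in D}\nu(S_d)=\nu(S).
$$
By symmetry, $\nu(S)=\nu(S')$. A strongly homogeneous $S\subseteq X$ is homeomorphic to its traces on clopen sets of arbitrarily small measure, so $\nu(S)=0$. It follows that countably many such sets cannot cover $X$.
\end{proof}

\begin{proposition}\label{proposition_hypotheses}
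The space $T\cap M$ is meager and nowhere countable, and the space $T\cup M$ is Cantor-crowded. Neither of them is $\sigma$-homogeneous.
\end{proposition}
\begin{proof}
The first sentence is clear. By Lemma \ref{lemma_sierpinski}, disjoint homeomorphic subspaces of $T$ are small. A homogeneous space with at least two points has two disjoint homeomorphic non-empty open subspaces. So every homogeneous subspace of $T$ is small by Lemma \ref{lemma_cover}. Since $|T\cap M|=\cccc$, this space is not $\sigma$-homogeneous.

Let $\JJ$ be the $\sigma$-ideal generated by the small sets and the meager subsets of $2^\omega$. Since comeager sets contain Cantor sets, $T\notin\JJ$. So it is enough to show that every homogeneous $H\subseteq T\cup M$ belongs to $\JJ$. Suppose otherwise. Then there is a non-empty open $U\subseteq 2^\omega$ such that $H\cap V\notin\JJ$ for every non-empty open $V\subseteq U$. By homogeneity, there are disjoint non-empty open sets $V,V'\subseteq U$ and a homeomorphism $g:H\cap V\longrightarrow H\cap V'$. As $H$ is dense in $U$, the set $g^{-1}[M]$ is meager. Hence $S=(H\cap V)\setminus(M\cup g^{-1}[M])$ is not small. But $S$ and $g[S]$ are disjoint homeomorphic subspaces of $T$, a contradiction.
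\end{proof}

\section{Finite unions}\label{section_finite}

We now show that the bound in Theorem \ref{theorem_main} is sharp, and use the example for $n=0$ to prove Theorem \ref{theorem_equiconsistent}. Without the assumption ``nowhere countable'' there is no finite bound, by \cite[Corollary 7.2]{agostini_medini}.

\begin{lemma}\label{lemma_category}
Let $P$ and $M$ be open subspaces of a space $X$, where $M$ is meager. Let $H\subseteq X$ be homogeneous. If $H\cap P$ is not meager in $P$, then $H\cap M$ is nowhere dense in $M$.
\end{lemma}
\begin{proof}
If $H$ is dense in a non-empty open $U\subseteq M$, then $H\cap U$ is a meager space. By Lemma \ref{lemma_cover}, so is $H$, and hence so is its open subspace $H\cap P$. Thus $H\cap P$ is meager in $P$.
\end{proof}

\begin{proposition}
For $n\geq 1$, the space $(\QQQ\times[0,1]^n)\oplus\omega^\omega$ is not the union of $n+1$ zero-dimensional homogeneous subspaces.
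\end{proposition}
\begin{proof}
One of these subspaces would be non-meager in $\omega^\omega$, hence nowhere dense in $\QQQ\times[0,1]^n$. The other $n$ would then cover a copy of $[0,1]^n$, which is impossible.
\end{proof}

For $n=0$ we prove slightly more. Set $Y=(\QQQ\times 2^\omega)\oplus\QQQ^\omega\oplus\omega^\omega$, and view it as a Borel subset of $2^\omega$. The space $\QQQ^\omega$ is homeomorphic to the $\bP^0_3$-complete set $P_3$ of \cite[Section 23.A]{kechris}, so no copy of it is $\bS^0_3$ in $2^\omega$.

\begin{lemma}\label{lemma_three}
Let $H_0$ and $H_1$ be homogeneous subspaces of a space that contains $Y$ as an open subspace. Then $W=Y\setminus(H_0\cup H_1)$ contains a Cantor set.
\end{lemma}
\begin{proof}
Suppose not. Then $\omega^\omega\setminus W$ is not meager in $\omega^\omega$, so we may assume that $H_0\cap\omega^\omega$ is not. By Lemma \ref{lemma_category}, there are non-empty open sets $U\subseteq\QQQ\times 2^\omega$ and $V\subseteq\QQQ^\omega$ that miss $H_0$. Both contain Cantor sets, so both meet $H_1$. Using the homogeneity of $H_1$, we can shrink $U$ and $V$ so that there is a homeomorphism from $U\setminus W=U\cap H_1$ onto $V\setminus W=V\cap H_1$.

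Extend it to a homeomorphism $f:P\longrightarrow Q$ between $\Gd$ subsets of $2^\omega$, and set $E=f[P\cap U]$. Since $U$ is $\sigma$-compact, $E$ is $\Fs$ in $Q$, hence $\bS^0_3$ in $2^\omega$. We have $V\setminus E\subseteq W$ and $E\setminus V\subseteq f[P\cap W]$. So these two Borel sets contain no Cantor set, and they are countable. It follows that $V$ is $\bS^0_3$ in $2^\omega$. This is impossible, because $V$ contains a clopen copy of $\QQQ^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_equiconsistent}]
By Theorem \ref{theorem_main}, the second theory holds in Solovay's model. Conversely, work in the second theory. Since $\omega_1$ is regular, it will be inaccessible in $\LL$ once we know that there is no injection of $\omega_1$ into $2^\omega$ (see \cite[Section 11]{kanamori}).

Suppose that there is one. Removing the countable relatively open sets from its range leaves a nowhere countable space $Z$ of size $\omega_1$. Write $Z\oplus Y=H_0\cup H_1\cup H_2$, where each $H_i$ is homogeneous and $H_2$ meets $Z$. By Lemma \ref{lemma_cover}, $|H_2|\leq\omega_1$. By Lemma \ref{lemma_three}, $H_2$ contains a Cantor set. So $2^\omega$ can be well-ordered. But then Proposition \ref{proposition_hypotheses} gives a nowhere countable zero-dimensional space that is not even $\sigma$-homogeneous, a contradiction.
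\end{proof}

\section{Open questions}

The lower bound in Theorem \ref{theorem_equiconsistent} depends on the number of witnesses, and Theorem \ref{theorem_coanalytic} shows that the perfect set property is not always necessary. So the following remains undecided.

\begin{question}
Is it consistent with $\ZF+\DC$, relative to $\ZF$ alone, that every zero-dimensional space is $\sigma$-homogeneous?
\end{question}

There is also a large gap between Theorems \ref{theorem_ad} and \ref{theorem_closed}.

\begin{question}
Assume that all zero-dimensional spaces are $\sigma$-homogeneous with closed witnesses. Does Wadge's Lemma hold for all subsets of $2^\omega$?
\end{question}

Two questions of \cite{agostini_medini} are not settled here. Our witnesses are zero-dimensional, so they say nothing about analytic spaces that are not countable-dimensional (Question 8.1). We also do not know whether, in $\ZFC$, the witnesses for a zero-dimensional $\sigma$-homogeneous space can always be made pairwise disjoint (Question 8.3). By Theorem \ref{theorem_main}, a counterexample would need an open subspace without the perfect set property or a closed subspace without the Baire property.

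\end{document}
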